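\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,a4wide,enumerate,hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{T}{Theorem}[section]
\newtheorem{Corollary}[T]{Corollary}
\newtheorem{Proposition}[T]{Proposition}
\newtheorem{Lemma}[T]{Lemma}
\newtheorem{Claim}{Claim}

\newcommand{\RR}{\mathbb R}
\newcommand{\cw}{\mathcal W}
\newcommand{\ep}{\varepsilon}
\newcommand{\interior}{\operatorname{int}}
\newcommand{\fr}{\operatorname{fr}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Smooth realization of attractors]{Smooth realization of metric, topological and statistical attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every nonempty closed subset of a compact connected manifold, of any dimension, is the Milnor attractor of a $C^\infty$ diffeomorphism. This answers questions of Hant\'akov\'a and Ml\'ichov\'a, who had obtained homeomorphisms in dimensions one and two.

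In dimension at least three, we characterize the pairs of closed sets with null frontier that are the metric and the topological attractor of the same flow. For null sets of codimension at least two, we find all the relations between these two attractors and the two statistical ones.
\end{abstract}

\tableofcontents

\section{Introduction}

For four decades, Milnor's attractors have been the standard way to say where most orbits of a system go. In \cite{Mi} Milnor defines the likely limit set $\Lambda$, which attracts Lebesgue almost every point, and the generic limit set $\Gamma$, which attracts a residual set of points, and he shows that they can differ. This also happens in natural families. For the unimodal maps of Bruin, Keller, Nowicki and van Strien \cite{BKNS}, $\Lambda$ is a Cantor set and $\Gamma$ is a cycle of intervals. For the quadratic polynomials of Buff and Ch\'eritat \cite{BC} with a Cremer point and a Julia set of positive area, $\Gamma$ is a single point and $\Lambda$ is larger.

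By ignoring the places that orbits visit with zero frequency, Ilyashenko obtained the statistical attractor $\Lambda^*\subset\Lambda$ (see \cite{AAIS}). Its topological counterpart $\Gamma^*\subset\Gamma$ is studied by Pinheiro in \cite{Pi}, where conditions for $\Gamma^*=\Gamma$ are given. In \cite{FHKO}, Fory\'s-Krawiec, Hant\'akov\'a, Kowalewski and Oprocha prove that $\Lambda^*=\Lambda$ for generic continuous interval maps. Djenaoui and Guillon \cite{DG} observed that $\Gamma$ meets every closed set with a dense basin, so $\Lambda$ and $\Gamma$ always intersect.

The inverse problem asks which sets can be attractors. The limit set of a single orbit of a flow has been studied, for instance, by Jim\'enez L\'opez and Soler L\'opez \cite{JS}. For Milnor attractors, Hant\'akov\'a and Ml\'ichov\'a \cite{HM} recently proved that every nonempty closed subset of a compact connected one-dimensional manifold, or of a closed connected surface, is the set $\Lambda$ of a homeomorphism. They also show that one can have $\Lambda=\Gamma$. Among the problems left open in Section~6.5 of \cite{HM} are the following. Does universal realization hold in dimension three or higher? Can the maps be diffeomorphisms, or $C^r$ maps? Does the answer depend on the reference measure? How are metric and generic realization related?

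Theorem~\ref{ThmA} in the next section gives $C^\infty$ diffeomorphisms in every dimension, for every measure of full support that does not charge the boundary. Theorem~\ref{ThmB} addresses the last question. In dimension at least three and for sets with null frontier, it gives purely topological conditions that are necessary and sufficient for a pair of sets to be $(\Lambda,\Gamma)$ for a flow. For null sets of codimension at least two we also prescribe $\Lambda^*$ and $\Gamma^*$ (Theorem~\ref{ThmC}).

The proof of Theorem~\ref{ThmA} follows the scheme of \cite{HM}: the complement of the set is cut into sectors, and each sector is attracted by one accessible point. We obtain the sectors from a cut locus instead of planar topology. Moving a system to a cell of full measure and flattening it along the boundary is a classical device (see \cite{An,Ka}). Our traps are relatives of Wilson's plugs \cite{Wi}, and the use of a time change to concentrate the statistics goes back to Stepanoff flows \cite{Ox}.

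\section{Basic notation and statement of the main results}

Throughout, $M$ is a compact connected smooth manifold of dimension $n\ge1$, with or without boundary, and smooth means $C^\infty$. Fix a Riemannian metric that is a product near $\partial M$, with distance $d$ and volume $m$. Write $M^\circ=M\setminus\partial M$ and $N_\ep(A)=\{x\,;\,d(x,A)<\ep\}$. The interior $\interior A$ and the frontier $\fr A$ are taken relative to $M$. Unless another measure is named, {\bf\em null} and {\bf\em almost every} refer to $m$. A property is {\bf\em generic} if it holds outside a meager set. Note that a $\sigma$-compact null set is meager.

Let $\varphi$ be a continuous flow on $M$ or a continuous self-map of $M$. Let $\omega(x)$ be the omega-limit set of $x$ and $\nu_t(x)$ the uniform probability on the orbit of $x$ up to time $t$. The {\bf\em statistical limit set} of $x$ is
$$\omega^*(x)=\Big\{y\,;\,\limsup_{t\to\infty}\nu_t(x)(N_\ep(y))>0\text{ for every }\ep>0\Big\}.$$
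It is a nonempty closed subset of $\omega(x)$, and it contains the support of every limit measure of $\nu_t(x)$.

The {\bf\em metric attractor} $\Lambda=\Lambda(\varphi)$ is the smallest closed set containing $\omega(x)$ for almost every $x$. The {\bf\em topological attractor} $\Gamma=\Gamma(\varphi)$ is the smallest closed set containing $\omega(x)$ for generic $x$. Replacing $\omega$ by $\omega^*$, we get the {\bf\em statistical attractors} $\Lambda^*$ and $\Gamma^*$. These sets exist because $M$ has a countable basis. By minimality,
\begin{equation}\label{EqClosure}
\Lambda=\overline{\bigcup_{x\in R}\omega(x)}\quad\text{whenever $R$ has full measure and $\omega(x)\subset\Lambda$ on $R$},
\end{equation}
and the analogous formulas hold for the other three attractors.

\begin{maintheorem}[Every closed set is an attractor]\label{ThmA}
Let $A\subset M$ be a nonempty closed set and $\mu$ a Borel probability with full support and $\mu(\partial M)=0$. There is a smooth flow $\varphi$ on $M$ such that:
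\begin{enumerate}
\item every point of $A$ is fixed;
\item on an open and dense subset of $M\setminus A$, of full $\mu$-measure in $M\setminus A$, every orbit converges to a point of $A$;
\item $\Lambda=\Lambda^*=\Gamma=\Gamma^*=A$, both for the flow and for the diffeomorphism $\varphi_1$, where $\Lambda$ and $\Lambda^*$ are taken with respect to $\mu$.
\end{enumerate}
\end{maintheorem}

Given closed sets $A$ and $B$, let $\cw=M^\circ\setminus(\fr A\cup\fr B)$. A {\bf\em path} is a continuous map $\gamma:[0,\infty)\to\cw$, which we often identify with its image. Its {\bf\em limit set} is $L(\gamma)=\bigcap_s\overline{\gamma([s,\infty))}$, and the same notation is used for any curve defined on a half-open interval. We call $\gamma$ an {\bf\em $A$-path} if $L(\gamma)\subset A$. A path $\beta$ is {\bf\em admissible} if $L(\beta)\subset B$ and, for every $\ep>0$, the component of $\cw\cap N_\ep(B)$ that contains a tail of $\beta$ also contains an $A$-path.

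\begin{maintheorem}[Pairs of metric and topological attractors]\label{ThmB}
Let $n\ge3$ and let $A,B\subset M$ be nonempty closed sets with null frontiers. The following statements are equivalent.
\begin{enumerate}[(a)]
\item Some continuous flow has $\Lambda=A$ and $\Gamma=B$.
\item Some smooth flow, and its time-one map, have $\Lambda=A$ and $\Gamma=B$.
\item The pair $(A,B)$ satisfies the four conditions below:
\begin{enumerate}[(i)]
\item $\interior A\subset B$;
\item every component of $\cw$ contains an admissible path;
\item the union of the limit sets of the $A$-paths is dense in $A$;
\item the union of the limit sets of the admissible paths is dense in $B$.
\end{enumerate}
\end{enumerate}
\end{maintheorem}

A closed set is called {\bf\em thin} if it is null and its topological dimension is at most $n-2$. For instance, closed sets of Hausdorff dimension smaller than $n-1$ are thin.

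\begin{maintheorem}[All relations between the four attractors]\label{ThmC}
Let $n\ge3$ and let $A^*\subset A$ and $B^*\subset B$ be nonempty closed sets with $A\cup B$ thin. There is a continuous flow with $(\Lambda,\Lambda^*,\Gamma,\Gamma^*)=(A,A^*,B,B^*)$ if and only if
\begin{enumerate}
\item every component of $A$ meets $A^*$, and
\item every component of $B$ meets $A^*\cap B^*$.
\end{enumerate}
In this case the flow can be taken smooth, and its time-one map has the same four attractors.
\end{maintheorem}

\begin{maincorollary}\label{CorD}
Let $n\ge3$ and let $A,B\subset M$ be nonempty closed sets.
\begin{enumerate}
\item If $A\cup B$ is thin and $B$ is connected, then $(A,B)$ is the pair $(\Lambda,\Gamma)$ of a continuous map if and only if $A\cap B\ne\emptyset$. The map can then be a smooth diffeomorphism.
\item If $A\subset B$ are thin continua, there is a smooth flow with $\omega(x)=A$ for almost every $x$ and $\omega(x)=B$ for generic $x$.
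\item If $\fr A$ is null, there is a smooth flow with $\Lambda=A$ and $\Gamma=M$. If $A$ is a point, almost every orbit converges to it while the generic orbit is dense.
\end{enumerate}
\end{maincorollary}

Thinness cannot be dropped from the flow criterion in Theorem~\ref{ThmC}. Let $B$ be a small $(n-1)$-sphere together with an arc joining it, from the outside, to a point $a$, and let $A=\{a\}$. Then $B$ is connected and contains $A$, but condition (ii) of Theorem~\ref{ThmB} fails inside the sphere. We do not treat distinct pairs on surfaces or with frontiers of positive measure, nor the problem in \cite{HM} of prescribing nontrivial dynamics on the attractor.

\section{Generic orbits}

This section contains the necessary conditions. They hold in every dimension.

\begin{Lemma}\label{LemTimeOne}
A smooth flow and its time-one map $f$ have the same $\Lambda$ and the same $\Gamma$.
\end{Lemma}
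\begin{proof}
Each $\varphi_t$ commutes with $f$ and preserves null sets and meager sets. So $\Lambda(f)$ and $\Gamma(f)$ are invariant under the flow. The lemma follows from $\omega_\varphi(x)=\bigcup_{0\le t\le1}\varphi_t(\omega_f(x))$.
\end{proof}

The first item below is a usual category argument; compare \cite{DG,Pi}.

\begin{Proposition}\label{PropConstraints}
Let $\varphi$ be a continuous map or flow on $M$.
\begin{enumerate}
\item $\omega^*(x)\cap\Lambda^*\ne\emptyset$ for generic $x$. In particular, $\Lambda\cap\Gamma\supset\Lambda^*\cap\Gamma^*\neq\emptyset$.
\item $\interior\Lambda\subset\Gamma$.
\item If $\varphi$ is a flow, then every component of $\Lambda$ meets $\Lambda^*$ and every component of $\Gamma$ meets $\Lambda^*\cap\Gamma^*$.
\end{enumerate}
\end{Proposition}
\begin{proof}
The set of points $x$ such that $\nu_t(x)(N_{1/k}(\Lambda^*))>1-1/k$ for some $t>k$ is open. It has full measure, so it is dense. If $x$ belongs to all these sets, some limit measure of $\nu_t(x)$ is carried by $\Lambda^*$. Its support lies in $\omega^*(x)$, proving (1).

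Every nonempty open subset of $\Lambda$ is visited by some orbit at arbitrarily large times. Hence, for each $k$, the points with $d(\varphi_t(x),x)<1/k$ for some $t>k$ form an open and dense subset of $\interior\Lambda$. So a generic point of $\interior\Lambda$ satisfies $x\in\omega(x)\subset\Gamma$. As $\Gamma$ is closed, we get (2).

For a flow, each $\omega(x)$ is a continuum. By (1) and \eqref{EqClosure}, the continua in $\Gamma$ that meet $\Lambda^*\cap\Gamma^*$ have dense union in $\Gamma$. A Hausdorff limit of such continua is again such a continuum, so they cover $\Gamma$. The same argument applies to $\Lambda$ and $\Lambda^*$.
\end{proof}

\begin{Proposition}\label{PropNecessary}
In Theorem~\ref{ThmB}, (a) implies (c).
\end{Proposition}
\begin{proof}
Condition (i) is Proposition~\ref{PropConstraints}(2). By \eqref{EqClosure}, $A$ and $B$ are invariant. So $\cw$ is an invariant open set, and it has full measure. Almost every forward orbit is therefore an $A$-path, and \eqref{EqClosure} gives (iii). To get (ii) and (iv) it suffices to show that a generic forward orbit is admissible.

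Fix $\ep>0$ and consider the closed sets
$$F_k=\{x\,;\,d(\varphi_t(x),B)\le\ep/2\text{ for all }t\ge k\}.$$
Their union is residual, so $\cw\cap\bigcup_k\interior F_k$ is open and dense. Take $x$ in this set and a ball $D\subset\cw\cap F_k$ around $x$. Some $x'\in D$ has $\omega(x')\subset A$. The set $\bigcup_{t\ge k}\varphi_t(D)$ is connected, lies in $\cw\cap N_\ep(B)$, and contains tails of the orbits of both $x$ and $x'$. Letting $\ep=1,1/2,1/3,\dots$, we conclude the proof.
\end{proof}

\section{Tubes and attractors}

If $X$ is a vector field on an open subset of $M^\circ$, let $L_X(x)\subset M$ be the limit set of its maximal forward integral curve through $x$. The next lemma allows us to work with such fields. The functions $g_k$ are needed only in Section~\ref{SecGates}.

\begin{Lemma}\label{LemSlow}
Let $X$ be a smooth vector field on an open set $U\subset M^\circ$. Let $g_k:U\to[0,1]$ be a family, possibly empty, of smooth functions with disjoint and locally finite supports. There is a smooth $\lambda:U\to(0,1]$ such that, for any numbers $\ep_k\in(0,1]$, the field
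$$\lambda\,\Big(1-\sum_k(1-\ep_k)g_k\Big)X$$
extends by zero to a smooth field on $M$. Its flow fixes $M\setminus U$, and $\omega(x)=L_X(x)$ for $x\in U$.
\end{Lemma}
\begin{proof}
Let $(\chi_i)_{i\ge1}$ be a locally finite partition of unity on $U$ with compact supports. Only finitely many $g_k$ are nonzero on $\supp\chi_i$. So the $C^i$ norm of $\chi_i(1-\sum_k(1-\ep_k)g_k)X$ has a bound $K_i\ge1$ independent of the $\ep_k$. Take $\lambda=\sum_i2^{-i}K_i^{-1}\chi_i$. The resulting series of fields converges in every $C^r$ norm. Its orbits in $U$ are reparametrizations of the maximal integral curves of $X$.
\end{proof}

Let $W\subset M^\circ$ be a connected open set. A {\bf\em ray} in $W$ is a proper continuous map $[0,\infty)\to W$. A countable family of rays is {\bf\em tame} if together they form a smooth proper embedding into $W$ of a disjoint union of copies of $[0,\infty)$.

\begin{Lemma}[Tubes of full measure]\label{LemTubes}
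Let $n\ge2$ and let $\beta_1,\beta_2,\dots$ be a nonempty tame family in $W$. There are disjoint open sets $U_j$, whose union has full measure in $W$, and diffeomorphisms $h_j:\RR^{n-1}\times(0,\infty)\to U_j$ with $h_j(0,s)=\beta_j(s)$.
\end{Lemma}
\begin{proof}
Remove from $W$ the closed discrete set of the points $\beta_j(0)$, and give the resulting connected manifold $W'$ a complete metric. Then $\Sigma=\bigcup_j\beta_j((0,\infty))$ is a closed submanifold of $W'$. We use the classical description of its cut locus (see Section~4 of \cite{MM}). The cut time $c$ is a continuous function from the unit normal bundle of $\Sigma$ to $(0,\infty]$, and the normal exponential map is a diffeomorphism from $D=\{tv\,;\,|v|=1,\ 0\le t<c(v)\}$ onto the complement of the cut locus. The cut locus is the image of the graph of $c$, so it is null.

Multiply the radial field of $D$ by a positive function, equal to $1$ near the zero section, that makes it bounded for some complete metric on $D$. Let $\theta_t$ be the flow of the product. The point $\theta_t(e^{-t}v)$ does not depend on $t$ for large $t$. This defines a diffeomorphism from the whole normal bundle onto $D$ that fixes the zero section. Finally, the normal bundle is trivial over each component of $\Sigma$.
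\end{proof}

We may replace $h_j(y,s)$ by $h_j(\rho_j(s)y,s)$, where $\rho_j$ is any smooth positive function. Taking $\rho_j$ small, we can put the {\bf\em cone}
$$T_j=h_j(\{s\ge1,\ |y|\le3s\})$$
inside any given neighborhood of $\beta_j$, and arrange that
\begin{equation}\label{EqCone}
d(h_j(y,s),\beta_j(s))<\frac1{j+s}\quad\text{ for $s\ge1$ and $|y|\le3s$}.
\end{equation}
We call this operation {\bf\em thinning}. After it, the cones are closed and locally finite in $W$. Every {\bf\em line} $s\mapsto h_j(y,s)$ eventually stays in $T_j$ and has limit set $L(\beta_j)$.

\begin{proof}[\bf Proof of Theorem~\ref{ThmA}]
We first construct an open set $U$ of full volume in $M^\circ\setminus A$ and a smooth field $X$ on $U$ with two properties. Each forward integral curve converges to a point of $A$, and the points of $\fr A$ that attract a nonempty open set are dense in $\fr A$.

If $n=1$, cut in half each component of $M^\circ\setminus A$ that has both ends in $A$. Then direct $X$ on each interval towards its end in $A$.

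Let $n\ge2$ and let $W$ be a component of $M^\circ\setminus A$. As $\partial M$ is totally geodesic, a shortest curve from $p\in W$ to $A$ is a geodesic that stays in $W$ until it reaches its endpoint. In particular, $\overline W\cap A\ne\emptyset$, and the union of these sets over all $W$ is dense in $\fr A$.

Choose inductively points $p_j\in W$ and shortest geodesics from $p_j$ to points $a_j\in A$. Let $\beta_j$ be the $j$th geodesic without $a_j$, reparametrized by $[0,\infty)$. We require that $d(p_j,A)$ decrease strictly to $0$, that the $p_j$ accumulate at every point of $\overline W\cap A$, and that $p_j\notin\beta_1\cup\dots\cup\beta_{j-1}$.

These rays are disjoint. Indeed, suppose that $\beta_i$ and $\beta_j$ meet at $z$, with $i<j$. Then $z\ne p_i$, because $d(z,A)<d(p_i,A)$. Following $\beta_i$ up to $z$ and then $\beta_j$, we get a shortest curve from $p_i$ to $A$, which cannot have a corner. So $\beta_j\subset\beta_i$, contradicting the choice of $p_j$. Since $d(p_j,A)\to0$, the family is tame. Apply Lemma~\ref{LemTubes}, thin the tubes, and let $X=\partial_s$ on each $U_j$. Every integral curve in $U_j$ converges to $a_j$, and the $a_j$ are dense in $\overline W\cap A$. Doing this in every component, we obtain $U$ and $X$.

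Next we adapt the construction to $\mu$. Let $Z=M^\circ\setminus(A\cup U)$. Take smooth fields $Y_1,\dots,Y_r$ spanning all tangent spaces of $M$, and a smooth function $\kappa\ge0$ vanishing exactly on $A\cup\partial M$. For $\tau\in\RR^r$, let $\psi_\tau$ be the composition of the time-$\tau_i$ maps of the fields $\kappa Y_i$. For $x\in M^\circ\setminus A$, the partial derivatives of $\tau\mapsto\psi_\tau(x)$ are positive multiples of the images of the $Y_i$ under diffeomorphisms that are $C^1$ close to the identity when $\tau$ is small. So these maps are submersions on a ball $\{|\tau|<\delta\}$ independent of $x$. As $m(Z)=0$, Fubini's Theorem gives $\tau$ with $\mu(\psi_\tau^{-1}(Z))=0$. Pulling back $U$ and $X$ by $\psi_\tau$, which fixes $A$, we may assume that $\mu(Z)=0$.

Let $\varphi$ be the flow given by Lemma~\ref{LemSlow}. Items (1) and (2) hold, and they imply that the four attractors lie in $A$. Nonempty open sets are non-meager and have positive $\mu$-measure. So each attractor contains $\interior A$, which consists of fixed points, and a dense subset of $\fr A$. This proves (3).
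\end{proof}

\section{Traps and attractors}\label{SecTraps}

From now on $n\ge3$. We use general position in the following standard form (see Chapters~2 and~3 of \cite{Hi}). A locally finite family of rays in $W$ can be approximated, in the strong $C^0$ topology, by a tame family. Initial segments that are already smooth, embedded and disjoint can be kept. The remaining parts can be made to miss a given tame family, provided that the endpoints of those segments miss it. We always take approximations fine enough to preserve limit sets, admissibility and inclusions in given open sets.

Write the points of $\RR^n$ as $(y,s)=(u,z,s)\in\RR\times\RR^{n-2}\times\RR$, and let $Q=\{|u|,|z|,|s|\le2\}$. A {\bf\em trap} in $W$ consists of a smooth embedding $q:Q\to W$, a compact nowhere dense set $E\subset[-1,1]$, and a ray $\ell$ containing $q([-1,1]\times\{0\}\times\{0\})$. Its {\bf\em box} is $q(Q)$, its {\bf\em body} is $\ell\cup q(Q)$ and its {\bf\em stopper} is
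$$S=q(E\times\{|z|\le1\}\times\{0\}).$$

\begin{Lemma}[Sending stoppers to infinity]\label{LemTrap}
Consider countably many traps $(q_\iota,E_\iota,\ell_\iota)$ whose rays form a tame family. Let $O_\iota\subset W$ be disjoint and locally finite open neighborhoods of their bodies. There are a set $Z\subset\bigcup_\iota O_\iota$, closed in $W$, and a diffeomorphism $\Psi:W\setminus Z\to W$ such that:
\begin{enumerate}
\item $Z$ is the union of the stoppers and of countably many smooth arcs;
\item $\Psi(O_\iota\setminus Z)=O_\iota$, and $\Psi$ is the identity outside $\bigcup_\iota O_\iota$;
\item if a curve $c:[0,1)\to W\setminus Z$ converges to a point of $S_\iota$, then $L(\Psi\circ c)=L(\ell_\iota)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
We first pinch each stopper into its ray. Let $\kappa_\iota:\RR^2\to[0,1]$ be smooth, supported in $(-2,2)^2$ and equal to $1$ exactly on $E_\iota\times\{0\}$. Let $\eta:[0,\infty)\to[0,1]$ be smooth and nondecreasing, with $\eta^{-1}(0)=[0,1]$ and $\eta=1$ on $[3/2,\infty)$. Define $P:W\to W$ as the identity outside the boxes and, in the coordinates $q_\iota$, by
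$$P(u,z,s)=\Big(u,\ \big(1-\kappa_\iota(u,s)+\kappa_\iota(u,s)\eta(|z|)\big)z,\ s\Big).$$
On each disc $\{u,s\text{ constant}\}$ this is a radial map, and its derivative is invertible away from $S_\iota$. So $P$ is smooth and sends $S_\iota$ onto $S'_\iota=q_\iota(E_\iota\times\{0\}\times\{0\})\subset\ell_\iota$. It maps $W\setminus\bigcup S_\iota$ diffeomorphically onto $W\setminus\bigcup S'_\iota$.

Now we push the rays to infinity. Extend $\ell_\iota$ slightly backwards and take a tubular neighborhood $e_\iota:\{|v|<2\}\times(-2,\infty)\to O_\iota$, where $v\in\RR^{n-1}$ and $e_\iota(0,r)=\ell_\iota(r)$. Choose it so that $d(e_\iota(v,r),\ell_\iota(r))\to0$ uniformly as $r\to\infty$. Then $e_\iota(\{|v|\le1,\ r\ge-1\})$ is closed in $W$. Let $\chi\ge0$ be a smooth function supported in the unit ball of $\RR^n$ and equal to $1$ near $0$. Define $\Phi$ as the identity outside these tubes and, in the coordinates $e_\iota$, by
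$$\Phi(v,r)=\bigg(v,\ r+\int_{-2}^r\frac{\chi(v,\sigma)}{|v|^2+\sigma^2}\,d\sigma\bigg).$$
For $v\ne0$, the last coordinate is an increasing diffeomorphism of $(-2,\infty)$. For $v=0$, it is an increasing diffeomorphism from $(-2,0)$ onto $(-2,\infty)$. Thus $\Phi$ is a diffeomorphism from $W\setminus\bigcup\ell_\iota$ onto $W$.

Let $Z=P^{-1}(\bigcup\ell_\iota)$ and $\Psi=\Phi\circ P$. Items (1) and (2) follow from the construction. In (3), the curve $P\circ c$ converges to a point $e_\iota(0,r_0)$ with $r_0\ge0$. By Fatou's Lemma, the integral above tends to infinity along it. So along $\Psi\circ c$ we have $v\to0$, and $r$ tends continuously to $+\infty$. This proves (3).
\end{proof}

Let $X$ be a smooth field on an open set $U$ of full measure in $W$. The traps are {\bf\em adapted} to $X$ if their boxes lie in $U$ and $X$ is a positive multiple of $\partial_s$ in the coordinates of each box. The field $Y=\Psi_*X$ is defined on $\Psi(U\setminus Z)$, an open set of full measure in $W$. Its forward integral curves are the images under $\Psi$ of those of $X$, {\bf\em stopped} when they first meet $Z$.

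\begin{Corollary}\label{CorTrap}
Suppose that the traps are adapted to $X$. Among the forward integral curves of $X$:
\begin{enumerate}
\item a generic curve is never stopped;
\item almost every curve that meets a stopper is stopped at some stopper $S_\iota$, and then the corresponding curve of $Y$ has limit set $L(\ell_\iota)$;
\item if $E_\iota$ has positive length, a set of positive measure is stopped at $S_\iota$.
\end{enumerate}
\end{Corollary}
\begin{proof}
The points whose curve meets a given smooth arc lie in a smooth image of a surface. As $n\ge3$, they form a $\sigma$-compact null set. Together with Lemma~\ref{LemTrap}, this gives (2). The points whose curve meets $S_\iota$ lie in countably many images, under the local flow of $X$, of the compact nowhere dense set $q_\iota(E_\iota\times\{|z|\le1\}\times[-1,1])$. This gives (1). For (3), take the points of the box with $u\in E_\iota$, $|z|\le1$ and $s<0$ whose curve misses the arcs.
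\end{proof}

We now fix closed sets $A$ and $B$ and work in one component $W$ of $\cw$. Note that $W$ is either contained in $A$ or disjoint from $A$, and likewise for $B$. If $W\cap A=\emptyset$, the $A$-paths in $W$ are rays.

\begin{Proposition}\label{PropInner}
Suppose that $W\cap A=\emptyset$, and let $\alpha_i\subset W\cap N_{1/i}(A)$, $i\ge1$, be $A$-paths. There is a smooth field $Y$ on an open set of full measure in $W$ such that:
\begin{enumerate}
\item almost every $L_Y(x)$ is one of the sets $L(\alpha_i)$, and each of them occurs with positive measure;
\item $L_Y(x)=\overline W$ for generic $x\in W$.
\end{enumerate}
\end{Proposition}
\begin{proof}
Apply Lemma~\ref{LemTubes} to a single tame ray. It gives an open set of full measure in $W$ diffeomorphic to the sphere $S^n$ minus a point. By Anosov's theorem \cite{An}, every compact connected manifold of dimension at least three carries a smooth volume-preserving ergodic flow. Take such a flow on $S^n$. Almost every forward orbit meets any given set of positive measure. The points whose omega-limit set is $S^n$ form a $G_\delta$ set of full measure, so they are generic. The zeros of the generator and the orbit of the removed point are null and meager. Transport the generator to $W$ and remove its zeros, obtaining a field $X$.

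Near $\alpha_i(0)$, choose a flow box of $X$ and a short segment of its $u$-axis, with these segments pairwise disjoint. Continue the segment to $\alpha_i$ inside $W\cap N_{1/i}(A)$. By general position, we get a tame family of rays $\ell_i$ with $L(\ell_i)=L(\alpha_i)$. Take small boxes around pieces of the initial segments, and let $E_i$ be a Cantor set of positive length. These are traps adapted to $X$, with disjoint and locally finite bodies, so Lemma~\ref{LemTrap} applies.

By ergodicity, almost every curve of $X$ meets $S_1$. So (1) follows from Corollary~\ref{CorTrap}. A generic curve of $X$ is never stopped, and all its tails are dense in $W$. The same is then true of its image under $\Psi$, proving (2).
\end{proof}

Outside $B$ there is no recurrence to use. Instead, we place infinitely many traps along each tube.

\begin{Proposition}\label{PropOuter}
Suppose that $W\cap(A\cup B)=\emptyset$ and that we are given, for $i,j,k\ge1$:
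\begin{itemize}
\item a tame family of rays $\beta_j$ in $W$ with $L(\beta_j)\subset B$;
\item numbers $s_{j,k}$ with $s_{j,1}\ge2$ and $s_{j,k+1}\ge s_{j,k}+1$;
\item connected open sets $V_{j,k}\subset W\cap N_{1/(j+k)}(B)$ containing $\beta_j(s_{j,k})$;
\item $A$-paths $\alpha_{j,k}\subset V_{j,k}$ and $\alpha_i\subset W\cap N_{1/i}(A)$.
\end{itemize}
There is a smooth field $Y$, defined on a union of disjoint nonempty open sets $U'_j$ that has full measure in $W$, such that:
\begin{enumerate}
\item almost every $L_Y(x)$ is one of the sets $L(\alpha_i)$ or $L(\alpha_{j,k})$, and each $L(\alpha_i)$ occurs with positive measure;
\item $L(\beta_j)\subset L_Y(x)\subset B$ for generic $x\in U'_j$.
\end{enumerate}
\end{Proposition}
\begin{proof}
Let $h_j$ and $U_j$ be given by Lemma~\ref{LemTubes}. We construct the rays, then the boxes, and then follow the lines.

Let $\ell_{j,k}\subset V_{j,k}$ start with a short segment $\sigma_{j,k}=h_j([-r_{j,k},r_{j,k}]\times\{0\}\times\{s_{j,k}\})$ and end with $\alpha_{j,k}$. Let $\ell_i\subset W\cap N_{1/i}(A)$ start near $\alpha_i(0)$ with a short segment in the $u$-direction of some $h_j$, and end with $\alpha_i$. Choose these last segments disjoint from each other, from the $\sigma_{j,k}$ and from the $\beta_j$. All these rays form a locally finite family, because they approach $A\cup B$. By general position, we may assume that the family is tame and meets $\bigcup\beta_j$ only at the points $\beta_j(s_{j,k})$.

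Now thin the tubes, so that \eqref{EqCone} holds and the cones meet the rays $\ell_\iota$ only in the relative interiors of the $\sigma_{j,k}$. After thinning, the initial segments still lie in the $u$-direction. Let $X=\partial_s$ on each $U_j$, in the new coordinates.

Choose $0<\delta_{j,k}<1/10$ such that the arc $\beta_j(\{|s-s_{j,k}|\le3\delta_{j,k}\})$ has diameter less than $1/k$. Define the {\bf\em slab}
$$H_{j,k}=h_j(\{|y|\le3s,\ |s-s_{j,k}|<3\delta_{j,k}\}).$$
As $s>k$ on $H_{j,k}$, it follows from \eqref{EqCone} that $H_{j,k}\subset N_{2/k}(V_{j,k})$. Let $F_k\subset[-k,k]$ be an increasing sequence of compact nowhere dense sets whose union has full measure in $\RR$. Put
$$q_{j,k}(u,z,s)=h_j(ku,\,kz,\,s_{j,k}+\delta_{j,k}s)\quad\text{and}\quad E_{j,k}=k^{-1}F_k.$$
This box lies in $H_{j,k}$, because $\sqrt8\,k<3k$. Its $u$-axis lies in $\sigma_{j,k}$, because it contains the midpoint of $\sigma_{j,k}$ and the cone misses the endpoints. So we have a trap, with stopper
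\begin{equation}\label{EqStopper}
S_{j,k}=h_j(F_k\times\{|z|\le k\}\times\{s_{j,k}\}).
\end{equation}
For $\ell_i$, take a small box adapted to $X$ around a piece of the initial segment, away from the cones. Let $E_i$ be a Cantor set of positive length.

The bodies are disjoint, closed and locally finite in $W$. So they have open neighborhoods $O_\iota$ whose closures in $W$ are disjoint, locally finite, and satisfy
\begin{equation}\label{EqNbhd}
\overline{O_i}\cap\bigcup_lT_l=\emptyset,\qquad\overline{O_{j,k}}\cap\bigcup_lT_l\subset H_{j,k},\qquad O_{j,k}\subset N_{2/k}(V_{j,k}).
\end{equation}
Apply Lemma~\ref{LemTrap}, and let $Y=\Psi_*X$ and $U'_j=\Psi(U_j\setminus Z)$.

By \eqref{EqStopper}, a line of $U_j$ with $u\in\bigcup_kF_k$ meets $S_{j,k}$ for all large $k$. So almost every line meets a stopper, and (1) follows from Corollary~\ref{CorTrap}.

A generic line of $U_j$ is never stopped, and it eventually stays in $T_j$. There, by \eqref{EqNbhd}, $\Psi$ moves only points of the slabs, and it sends $H_{j,k}\setminus Z$ into $N_{3/k}(B)$. So the image of the line has its limit set in $B$. The arcs of $\beta_j$ inside the slabs have diameters tending to zero. Hence each point of $L(\beta_j)$ is a limit of points $\beta_j(s)$ with $s\to\infty$ outside the slabs. By \eqref{EqCone}, it is also a limit point of the image of the line. This proves (2).
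\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{ThmB}]
It is clear that (b) implies (a), and (a) implies (c) by Proposition~\ref{PropNecessary}. Assume (c). For a component $W$ of $\cw$, let $A_W$ be the closure of the union of the limit sets of the $A$-paths in $W$. Define $B_W$ in the same way with the admissible paths. By (i), there are three cases.

If $W\subset A\cap B$, let $Y=0$ on $W$. Here $A_W=B_W=\overline W$.

In the other two cases $W\cap A=\emptyset$, and $W$ contains $A$-paths by (ii). Choose a sequence $\alpha_i$ of them, with repetitions allowed, whose limit sets have dense union in $A_W$. Passing to tails, we get $\alpha_i\subset N_{1/i}(A)$.

If $W\subset B\setminus A$, let $Y$ be given by Proposition~\ref{PropInner}. Note that $B_W\subset\overline W\subset B$.

If $W\cap(A\cup B)=\emptyset$, choose admissible paths $\beta_j\subset W\cap N_{1/j}(B)$ whose limit sets have dense union in $B_W$. By general position, we may take this family tame. Let $V_{j,k}$ be the component of $W\cap N_{1/(j+k)}(B)$ that contains a tail of $\beta_j$. By admissibility, it contains an $A$-path $\alpha_{j,k}$. Take the $s_{j,k}$ large enough, and let $Y$ be given by Proposition~\ref{PropOuter}.

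Together, these fields define a smooth field on an open set of full measure in $M$. Let $\varphi$ be the flow given by Lemma~\ref{LemSlow}. In all three cases, $\omega(x)\subset A$ for almost every $x\in W$ and $\omega(x)\subset B$ for generic $x\in W$. So $\Lambda\subset A$ and $\Gamma\subset B$. Moreover, $A_W\subset\Lambda$ and $B_W\subset\Gamma$ for every $W$. By (iii) and (iv), we get $\Lambda=A$ and $\Gamma=B$. Lemma~\ref{LemTimeOne} gives the statement for $\varphi_1$.
\end{proof}

\section{Gates and statistical attractors}\label{SecGates}

When $A\cup B$ is thin, $\cw=M^\circ\setminus(A\cup B)$ has a single component and paths are easy to find.

\begin{Lemma}\label{LemThin}
If $A\cup B$ is thin, then $\cw$ is connected. If $C\subset A\cup B$ is a continuum or a point, then $\cw\cap N_\ep(C)$ is connected for every $\ep>0$, and it contains a path with limit set $C$.
\end{Lemma}
\begin{proof}
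A connected $n$-manifold is not disconnected by a subset of dimension at most $n-2$ (see Theorem~IV.4 of \cite{HW} and its corollaries). Apply this to $M^\circ$ and to $M^\circ\cap N_\ep(C)$. For the last statement, concatenate curves in $\cw\cap N_{\ep/k}(C)$, $k\ge1$, the $k$th of which passes within $1/k$ of every point of $C$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{ThmC}]
The conditions are necessary by Proposition~\ref{PropConstraints}(3). Assume them, and let $W=\cw$.

Choose points $a_i\in A^*$ and components $D_i\ni a_i$ of $A$ such that $\{a_i\}$ is dense in $A^*$ and $\bigcup D_i$ is dense in $A$. Choose components $C_j$ of $B$ such that $\bigcup C_j$ is dense in $B$ and $\bigcup(C_j\cap B^*)$ is dense in $B^*$. Repetitions are allowed. Pick $c_j\in C_j\cap A^*\cap B^*$. By Lemma~\ref{LemThin} and general position, we can apply Proposition~\ref{PropOuter} with
$$L(\alpha_i)=D_i,\qquad L(\beta_j)=C_j,\qquad V_{j,k}=W\cap N_{1/(j+k)}(c_j),\qquad L(\alpha_{j,k})=\{c_j\}.$$
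Any flow obtained from $Y$ by Lemma~\ref{LemSlow} has $\Lambda=A$ and $\Gamma=B$. It remains to choose the speed. We keep the notation of the proofs of Lemma~\ref{LemTrap} and Proposition~\ref{PropOuter}.

A {\bf\em gate} will be a smooth function $W\to[0,1]$ with compact support. We use two kinds.

For each $i$, choose compact intervals $I_i^1<I_i^2<\cdots$ tending to infinity and gates $g_i^k$ with disjoint supports, such that
$$g_i^k=1\text{ on }e_i(\{|v|\le1\}\times I_i^k)\quad\text{and}\quad\supp g_i^k\subset O_i\cap N_{1/(i+k)}(a_i).$$
This is possible because $a_i\in L(\ell_i)$.

For each $j$, let $(b_j^k)_k$ be a sequence in $C_j\cap B^*$ accumulating at every point of this set. Choose compact intervals $J_j^1<J_j^2<\cdots$ tending to infinity, at heights outside the closed slabs, and gates $f_j^k$ such that
$$f_j^k=1\text{ on }T_j\cap\{s\in J_j^k\}\quad\text{and}\quad\supp f_j^k\subset\Big(U_j\setminus\bigcup_\iota\overline{O_\iota}\Big)\cap N_{1/(j+k)}(b_j^k).$$
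This is possible by \eqref{EqCone} and \eqref{EqNbhd}. We take the supports in disjoint intervals of heights $s$, each support meeting $T_j$ in the full part of the cone over its interval.

The supports of all gates are disjoint and locally finite in $W$. Let $\lambda$ be given by Lemma~\ref{LemSlow} for $Y$ and these gates, and let $\varphi^0$ be the flow of $\lambda Y$. By taking the number $\ep$ of a gate small, we make every crossing of its interval, within the tube $\{|v|\le1\}$ or the cone, last as long as we wish. This does not change the time that an orbit spends outside the supports of the gates. We will use the following remark twice.

\smallskip
$(*)$ Let $t_k$ increase to infinity, with $t_k\ge k\tau_k$ for large $k$. If a set of times meets $[0,t_{k+1}]$ in length at most $\tau_k+\text{const}$ for all large $k$, then it has density zero.

\begin{Claim}
The numbers $\ep$ of the gates $g_i^k$ can be chosen so that $\Lambda^*=A^*$, whatever the numbers of the gates $f_j^k$.
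\end{Claim}
\begin{proof}[Proof of the claim]
Fix $i$, and let $R_i$ be the set of points $\Psi(x')$ such that the line of $x'$ is stopped at $S_i$. The orbit of $x\in R_i$ stays in $e_i(\{|v|<1\})$ after some time $t_0$, and $r\to\infty$ along it. So its $\varphi^0$-orbit spends a finite total time $\tau_k(x)$ outside $e_i(\{|v|<1,\ r>\max I_i^{k+1}\})$. Choose $\tau_k$ with
$$m(\{x\in R_i\,;\,\tau_k(x)>\tau_k\})<2^{-k},$$
and make each crossing of $g_i^k$ last at least $k\tau_k$.

By the Borel--Cantelli Lemma, almost every $x\in R_i$ has $\tau_k(x)\le\tau_k$ for large $k$. Let $t_k$ be the first time after $t_0$ at which $r=\max I_i^k$. For large $k$ we have $t_k\ge k\tau_k$, and between $t_0$ and $t_{k+1}$ the orbit spends time at most $\tau_k$ outside the supports of the $g_i^l$. By $(*)$, it lies in these supports with frequency one. It spends a finite time in each of them, so $\omega^*(x)=\{a_i\}$.

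Each $R_i$ has positive measure, and almost every other orbit converges to some $c_j\in A^*$. Thus $\Lambda^*=A^*$.
\end{proof}

\begin{Claim}
The numbers $\ep$ of the gates $f_j^k$ can then be chosen so that $\omega^*(x)=C_j\cap B^*$ for generic $x\in U'_j$.
\end{Claim}
\begin{proof}[Proof of the claim]
Fix $j$. Call $x\in U'_j$ free if the line of $\Psi^{-1}(x)$ is never stopped. Free points are generic in $U'_j$, so we can choose a dense sequence $x_1,x_2,\dots$ of them.

On the compact set $\big(T_j\cap\{s\le\max J_j^{k+1}\}\big)\setminus\bigcup_lH_{j,l}$, the map $\Psi$ is the identity and $Y=\partial_s$. So a $\varphi^0$-orbit spends there at most some time $\tau_k$, independent of the orbit. Inductively in $k$, make each crossing of $f_j^k$ last at least $k\tau_k$. Make it also last longer than the time taken by each of $x_1,\dots,x_k$ to reach the lowest height of $\supp f_j^k$. These times depend only on numbers already chosen. Indeed, these orbits lie in $U_j\cup\bigcup_\iota O_\iota$, so until then they meet only gates $g_i^l$ and gates $f_j^l$ with $l<k$.

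Let $x$ be free, and let $t_k$ be the time at which it finishes crossing $f_j^k$. By $(*)$, with frequency one the line of $\Psi^{-1}(x)$ is in a slab $H_{j,l}$ or in the support of a gate $f_j^l$. In the first case the orbit of $x$ is in $N_{3/l}(c_j)$, and in the second it is in $N_{1/l}(b_j^l)$. Each $l$ accounts for a finite time only. Hence $\omega^*(x)\subset C_j\cap B^*$.

For the opposite inclusion, let $O$ be an open set meeting $C_j\cap B^*$. It contains $\supp f_j^k$ for infinitely many $k$. By construction, each $x_l$ has $\nu_{t_k}(x_l)(\supp f_j^k)\ge1/2$ for all large $k$. So, for every $N$, the open set
$$\{x\in U'_j\,;\,\nu_t(x)(O)>1/3\text{ for some }t>N\}$$
contains all the $x_l$ and is dense in $U'_j$. Letting $O$ run over a countable basis, we get $\omega^*(x)\supset C_j\cap B^*$ for generic $x\in U'_j$.
\end{proof}

The second claim gives $\Gamma^*=B^*$. Finally, the vector field vanishes on $A\cup B$. If $\omega(x)\subset A\cup B$, then $\sup_{0\le s\le1}d(\varphi_{t+s}(x),\varphi_t(x))\to0$ as $t\to\infty$. So $\omega(x)$ and $\omega^*(x)$ are the same for the flow and for $\varphi_1$. This concludes the proof.
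\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{CorD}]
Item (1) follows from Proposition~\ref{PropConstraints}(1) and from Theorem~\ref{ThmC} with $A^*=A$ and $B^*=B$.

For (2), use Lemma~\ref{LemThin} to apply Proposition~\ref{PropOuter} with $L(\beta_j)=B$, $V_{j,k}=\cw\cap N_{1/(j+k)}(B)$ and $L(\alpha_i)=L(\alpha_{j,k})=A$. Then apply Lemma~\ref{LemSlow}.

For (3), take $B=M$ in Theorem~\ref{ThmB}. Each component of $\cw$ contains an $A$-path, either a constant one or a shortest geodesic to $A$. So every path is admissible, and (i), (ii) and (iv) hold. The limits of these constant paths and geodesics are dense in $A$, which is (iii). If $A$ is a point, then $\cw$ is connected, and generic orbits are dense by Proposition~\ref{PropInner}.
\end{proof}

\end{document}
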